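\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C_{p,\infty}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fN}{\mathfrak N}
\newcommand{\wlp}{L_{p,\infty}}
\newcommand{\owlp}{L_{p,\infty}^\circ}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title[Upper $p$-estimates: Universal spaces and optimal constants]{Banach lattices with upper $p$-estimates: Universal spaces and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42 (primary); 46B04, 46E30, 47A68 (secondary)}
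\keywords{Upper $p$-estimate; weak-$L_p$; universal Banach lattice; push-out.}

\begin{document}

\begin{abstract}
We determine how well the separable Banach lattices satisfying an upper $p$-estimate with constant one can be represented inside a single separable lattice of the same kind. The space $C(\Delta,\owlp[0,1])$ contains all of them with distortion $C$ precisely when $C>(p^*)^{1/p^*}$. Another separable lattice in the class contains all of them almost isometrically, but none contains all of them isometrically. We also prove that the class fails the amalgamation property, and that the optimal distortion of its push-outs is $(2-2^{1-p^*})^{1/p^*}$. These results answer three questions of Garc\'ia-S\'anchez, Leung, Taylor and Tradacete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic way to understand a class of Banach lattices is to find one space that contains all of its members. Leung, Li, Oikhberg and Tursi \cite{LLOT} proved that every separable Banach lattice is lattice isometric to a sublattice of $C(\Delta,L_1[0,1])$, where $\Delta$ is the Cantor set. By convexification, $C(\Delta,L_p[0,1])$ plays the same role for separable lattices that are $p$-convex with constant one \cite[Theorem 6.1]{GLTT2}. This paper treats the corresponding problem for upper $p$-estimates. For $1<p<\infty$, let $\cC$ be the class of Banach lattices that satisfy an \emph{upper $p$-estimate with constant one}, that is,
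\begin{equation}\label{upe}
\|x\vee y\|^p\le \|x\|^p+\|y\|^p\qquad (x,y\ge0).
\end{equation}
A lattice homomorphism $T$ is a \emph{$C$-lattice embedding} if $C^{-1}\|x\|\le\|Tx\|\le\|x\|$ for all $x$.
\medskip

Garc\'ia-S\'anchez, Leung, Taylor and Tradacete deduced from Pisier's factorization theorem that each $X\in\cC$ has a $\gamma_p$-lattice embedding into an $\ell_\infty$-sum of weak-$L_p$ spaces, where
\[
\gamma_p=(p^*)^{1/p^*},\qquad p^*=\frac p{p-1}
\]
(see \cite[Proposition 3.3]{GLTT1} and \cite[Proposition 2.7]{GLTT2}). The target is non-separable and depends on $X$. They showed that $\gamma_p$ cannot be replaced by $1$ and asked whether it is optimal \cite[Example 3.4 and Question 3.5]{GLTT2}. They also asked whether the separable members of $\cC$ include an isomorphically or isometrically universal one, and proposed $C(\Delta,\owlp[0,1])$ and $C(\Delta,\owlp[0,\infty))$ as isomorphic candidates \cite[Question 6.8]{GLTT2}. Here $\owlp$ is the closure of the integrable simple functions in $\wlp$.
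\medskip

We prove that the $\ell_\infty$-sum can be replaced, for all separable $X\in\cC$ at once, by the smaller of these two candidates. Every constant $C>\gamma_p$ works, and no other constant does (Theorem \ref{thm:iso}). If the target may be any separable member of $\cC$, then the admissible constants are exactly those with $C>1$: there is an almost isometrically universal space (Theorem \ref{thm:almost}), but there is no isometrically universal one (Theorem \ref{thm:noiso}). The last statement separates upper $p$-estimates from $p$-convexity without reference to any model space.
\medskip

A second difference concerns amalgamation. Push-outs preserve isometric embeddings in the category of Banach lattices \cite[Theorem 4.4]{AT} and in that of $p$-convex lattices \cite[Theorem 5.2]{GLTT2}. In $\cC$, the distortion was bounded by $2^{1/p^*}\gamma_p$ in \cite[Theorem 4.7]{GLTT1} and by $2^{1/p^*}$ in \cite[Theorem 5.3]{GLTT2}, where it was left open whether any loss is necessary. We show that the exact value is $(2-2^{1-p^*})^{1/p^*}>1$ (Theorem \ref{thm:po}).

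\subsection{Content of the paper}

Section \ref{sec:prelim} collects the tools used throughout. In Section \ref{sec:iso} we construct the embedding into $C(\Delta,\owlp[0,1])$ and an extremal example. The example also shows that $\gamma_p$ is optimal for $\ell_\infty$-sums. That particular conclusion should be regarded as a lattice counterpart of a result of Montgomery-Smith \cite{MS}, who proved that the constant in Pisier's theorem for $(p,1)$-summing operators on $C(K)$ is sharp.
\medskip

Push-outs are studied in Section \ref{sec:po}. In Section \ref{sec:noiso} we rule out isometric universality by encoding the action of $SL_2(\mathbb Z)$ on the torus into a family of lattice norms. Section \ref{sec:almost} contains the construction of the almost isometrically universal space. Sections \ref{sec:noiso} and \ref{sec:almost} depend only on Section \ref{sec:prelim}.

\section{Some tools for upper $p$-estimates}\label{sec:prelim}

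All lattices are real. We fix $1<p<\infty$, write $q=p^*$, and denote the positive part of the unit ball of $X$ by $B_X^+$. The class $\cC$ is stable under closed sublattices, biduals, and $\ell_p$-, $c_0$- and $\ell_\infty$-sums; see \cite{LT} for background.

If $X\in\cC$, the inequality $x^*(x)+y^*(y)\le(x^*+y^*)(x\vee y)$ for positive vectors and functionals gives
\begin{equation}\label{lower}
\|x^*\|^q+\|y^*\|^q\le\|x^*+y^*\|^q\qquad(x^*,y^*\in X^*_+).
\end{equation}
In particular, if $0\le y^*\le x^*$, $u\ge0$ and $\|x^*\|=\|u\|=x^*(u)=1$, then
\begin{equation}\label{tangent}
\|y^*\|^q\le1-(1-y^*(u))^q\le q\,y^*(u).
\end{equation}

As in \cite{GLTT2}, the norm of $\wlp(\mu)$ is
\[
\|f\|_{p,\infty}=\sup_{0<\mu(A)<\infty}\mu(A)^{-1/q}\int_A|f|\,d\mu .
\]
We use the following case of Pisier's factorization theorem (\cite{Pisier}; see also \cite[Theorem 2.4]{GLTT2}).

\begin{thm}\label{thm:pisier}
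Let $X\in\cC$, let $\mu$ be a non-zero finite measure, and let $T:X\to L_1(\mu)$ be a lattice homomorphism. There is $g\ge0$ with $\int g\,d\mu=1$ such that
\[
\int_A|Tx|\,d\mu\le\gamma_p\|T\|\|x\|\Big(\int_Ag\,d\mu\Big)^{1/q}
\]
for every $x\in X$ and every measurable set $A$.
\end{thm}

The next construction is a dual form of the one in \cite[Sections 4 and 5]{GLTT2}. Let $W$ be a vector lattice which is generated, as an ideal, by a set $\cS\subseteq W_+$. For a positive functional $\phi$ on $W$ and $f\in W$, put
\begin{align*}
[\phi]&=\sup\Big\{\phi\Big(\bigvee_{i=1}^na_is_i\Big):s_i\in\cS,\ a_i\ge0,\ \sum_{i=1}^n a_i^p\le1\Big\},\\
\|f\|_\cS&=\sup\{\phi(|f|):\phi\ge0,\ [\phi]\le1\}.
\end{align*}
This is a lattice seminorm, with $\|s\|_\cS\le1$ on $\cS$ and $\phi(|f|)\le[\phi]\|f\|_\cS$ whenever $[\phi]<\infty$. We call its Hausdorff completion the \emph{lattice generated by $\cS$}.

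\begin{lem}\label{lem:gen}
The lattice generated by $\cS$ belongs to $\cC$.
\end{lem}

\begin{proof}
Let $f,g\ge0$ and $[\phi]\le1$. By the Hahn--Banach theorem, there is $0\le\phi_1\le\phi$ with $\phi_1(f-g)=\phi((f-g)^+)$. With $\phi_2=\phi-\phi_1$, we have
\begin{equation}\label{split}
\phi(f\vee g)=\phi_1(f)+\phi_2(g).
\end{equation}
The argument for \eqref{lower} gives $[\phi_1]^q+[\phi_2]^q\le1$. H\"older's inequality now yields \eqref{upe}.
\end{proof}

Taking $\cS=B_X^+$ shows that a lattice with an upper $p$-estimate and an arbitrary constant can be renormed to lie in $\cC$.
\medskip

Write $\Delta=\{0,1\}^{\mathbb N}$, and let $V$ be the vector lattice of locally constant functions on $\Delta$. Let $\fN$ be the set of lattice norms on $V$ that satisfy \eqref{upe} and $\|\one\|=1$. We identify such a norm with the corresponding completion $X$. Then $B_{X^*}^+$ is a weak$^*$ compact set of measures on $\Delta$ of mass at most one.

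\begin{lem}\label{lem:cantor}
Every separable $X\in\cC$ embeds lattice isometrically into a member of $\fN$.
\end{lem}

\begin{proof}
We may assume $X\ne0$. Choose a normalized $u\in X_+$ that generates a dense ideal. By Freudenthal's spectral theorem, there is a countable Boolean algebra $\mathcal B$ of components of $u$ in $X^{**}$ whose closed span contains $X$. The locally constant maps $\Delta\to\mathcal B$ form a countable atomless Boolean algebra of components of the constant $u$ in $C(\Delta,X^{**})\in\cC$. This algebra is isomorphic to the clopen algebra of $\Delta$. Its span is therefore a copy of $V$, and the closure of the span contains $X$ as constant functions.
\end{proof}

\section{An isomorphically universal space}\label{sec:iso}

\begin{thm}\label{thm:iso}
For $C\ge1$, the following are equivalent.
\begin{enumerate}
\item Every separable $X\in\cC$ $C$-lattice embeds into $C(\Delta,\owlp[0,1])$.
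\item $C>\gamma_p$.
\end{enumerate}
Consequently, a separable Banach lattice has an upper $p$-estimate if and only if it is lattice isomorphic to a sublattice of $C(\Delta,\owlp[0,1])$.
\end{thm}

\subsection{The embedding}

The approach outlined in \cite[Section 6]{GLTT2} requires a continuous choice of the density in Theorem \ref{thm:pisier}. We avoid making a choice by letting the Cantor set parametrize all suitable distributions.

\begin{proof}[Proof of Theorem \ref{thm:iso}, $(2)\Rightarrow(1)$]
For a probability measure $\sigma$, the layer-cake formula and Jensen's inequality show that $\|f\|_{p,\infty}\le a$ if and only if
\begin{equation}\label{soft}
\int|f|\phi\,d\sigma\le a\Big(\int\phi\,d\sigma\Big)^{1/q}\quad\text{for all measurable }0\le\phi\le1.
\end{equation}
By conditioning on $f$, we see that the norm depends only on the distribution of $f$. On a compact metric space, it suffices to test continuous $\phi$.

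We may assume $X\in\fN$. Choose $0<\theta<1$ with $\gamma_p(1-\theta)^{-1/q}=C$ and a continuous surjection $(\xi,h):\Delta\to\Delta\times[0,1/\theta]$. The map $f\mapsto\tilde f=h\cdot(f\circ\xi)$ is a lattice homomorphism from $V$ to $C(\Delta)$. Let $\mathcal M$ be the set of probability measures $\sigma$ on $\Delta$ such that
\[
\|\tilde f\|_{\wlp(\sigma)}\le C\|f\|\qquad(f\in V).
\]
By \eqref{soft}, $\mathcal M$ is weak$^*$ compact.

Given $0\ne\mu\in B_{X^*}^+$, take the density $g$ of Theorem \ref{thm:pisier} for the natural map $X\to L_1(\mu)$, and set $k=(1-\theta)g+\theta/\mu(\Delta)\ge\theta$. Then $k\mu$ is a probability measure, and $\|f/k\|_{\wlp(k\mu)}\le C\|f\|$. Since $(\xi,h)$ is onto, there is a probability $\sigma$ under which $(\xi,h)$ has the law that $x\mapsto(x,1/k(x))$ has under $k\mu$. Thus $\sigma\in\mathcal M$ and $\int|\tilde f|\,d\sigma=\mu(|f|)$. It follows that
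\begin{equation}\label{norming}
\|f\|\le\sup_{\sigma\in\mathcal M}\|\tilde f\|_{\wlp(\sigma)}\le C\|f\|.
\end{equation}

Take a continuous surjection $t\mapsto\sigma_t$ from $\Delta$ onto $\mathcal M$. Regard $\Delta$ as a closed subset of $[0,1]$, and let $Q_t:(0,1)\to\Delta$ be the quantile function of $\sigma_t$. It has law $\sigma_t$, and $t_n\to t$ implies $Q_{t_n}\to Q_t$ almost everywhere. Define $(Tf)(t)=\tilde f\circ Q_t$. These functions are bounded uniformly in $t$. They therefore lie in $\owlp[0,1]$ and depend continuously on $t$ in $L_p$, hence also in $\wlp$. By \eqref{norming}, $C^{-1}T$ extends to the required embedding.
\end{proof}

\subsection{An extremal example}

For the converse, we need the full loss $\gamma_p$ to occur at a single vector.

\begin{ex}\label{ex:extremal}
There are a separable $X\in\cC$ and a normalized $e\in X_+$ such that $\|Te\|\le\gamma_p^{-1}$ for every measure $\sigma$ and every contractive lattice homomorphism $T:X\to\wlp(\sigma)$. In particular, $\gamma_p$ is the optimal constant in \cite[Question 3.5]{GLTT2}.
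\end{ex}

\begin{proof}
For $k\ge2$, let $\Omega_k$ consist of the $k$-element subsets of $\{1,\dots,k^2\}$. Let $P$ be the product of the uniform probabilities on $\prod_k\Omega_k$, and put
\[
A_{k,j}=\{\omega:j\in\omega_k\},\qquad\rho_k=\frac k{k+1},\qquad h_k=k(1-\rho_k^q)^{1/q}.
\]
On the functions depending on finitely many coordinates, let $X$ be the lattice generated by $e=\one$ and all the $h_k\chi_{A_{k,j}}$.

We claim that $[P]\le1$, which gives $\|e\|=1$. Consider $\bigvee_{i=1}^na_is_i$, where the generators $s_i=b_i\chi_{B_i}$ are distinct and ordered so that $a_ib_i$ decreases. We may assume $s_n=\one$, by inserting $\one$ with coefficient zero if necessary and discarding all later terms. With $B_i'=B_i\setminus\bigcup_{j<i}B_j$, the integral of the supremum is $\sum a_ib_iP(B_i')$.

For $i<n$, let $k(i)$ be the coordinate on which $B_i$ depends, and put $R_i=\prod_{j<i}\rho_{k(j)}$ for $i\le n$. A random element of $\Omega_k$ avoids $r$ prescribed points with probability at most $\rho_k^r$. This remains true after conditioning it to contain one other prescribed point, because $1-\frac{k-1}{k^2-1}=\rho_k$. Hence $P(B_i')\le R_i/k(i)$ for $i<n$, and $P(B_n')\le R_n$. Therefore
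\begin{equation}\label{telescope}
\sum_{i=1}^n(b_iP(B_i'))^q\le\sum_{i<n}(R_i^q-R_{i+1}^q)+R_n^q=1,
\end{equation}
and the claim follows from H\"older's inequality.

Now let $T$ be as in the statement and put $f=Te$. For fixed $k$, we have $T\chi_{A_{k,j}}=f\chi_{D_j}$, where $\sum_j\chi_{D_j}=k\chi_{\{f>0\}}$. For a set $A$ of finite measure,
\[
kh_k\int_Af\,d\sigma=\sum_{j=1}^{k^2}h_k\int_{A\cap D_j}f\,d\sigma\le\sum_{j=1}^{k^2}\sigma(A\cap D_j)^{1/q}\le k^{2/p}(k\sigma(A))^{1/q}.
\]
Thus $\|f\|\le(k(1-\rho_k^q))^{-1/q}$, which tends to $\gamma_p^{-1}$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}, $(1)\Rightarrow(2)$]
Take $X,e$ from Example \ref{ex:extremal}, and let $T:X\oplus_pX\to C(\Delta,\owlp[0,1])$ be a contractive lattice homomorphism. The functions $f_t=\gamma_pT(e,0)(t)$ and $g_t=\gamma_pT(0,e)(t)$ are positive, disjoint, and of norm at most one. The set $\{g_t:t\in\Delta\}$ is compact in the closure of the bounded functions. So there is $0<\delta<1$ such that $\int_Bg_t\le\frac12|B|^{1/q}$ for all $t$ whenever $|B|\le\delta$.

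Put $b=1-(1-\delta)^{1/q}$. Given $A\subseteq[0,1]$, let $B=A\cap\{g_t>0\}$. If $|B|\le\delta$, then
\[
\int_A(f_t+bg_t)\le|A\setminus B|^{1/q}+\tfrac b2|B|^{1/q}\le(1+(b/2)^p)^{1/p}|A|^{1/q}.
\]
Otherwise $|A\setminus B|\le(1-\delta)|A|$, and the integral is at most $|A|^{1/q}$. Hence $\gamma_p\|T(e,be)\|<\|(e,be)\|$, and $T$ is not a $\gamma_p$-lattice embedding.
\end{proof}

\section{The optimal constant for push-outs}\label{sec:po}

Let $T_i:X_0\to X_i$, $i=1,2$, be contractive lattice homomorphisms in $\cC$. An \emph{amalgam} is a lattice $Z\in\cC$ with contractive lattice homomorphisms $S_i:X_i\to Z$ such that $S_1T_1=S_2T_2$. The push-out of \cite{GLTT1} is the amalgam through which all others factor contractively. Thus, in the following theorem, $Z$ can be taken to be the push-out.

\begin{thm}\label{thm:po}
Let $\kappa_p=(2-2^{1-q})^{1/q}$. If $T_2$ is isometric, there is an amalgam in which $S_1$ is a $\kappa_p$-lattice embedding. No smaller constant has this property, even when the $X_i$ are finite dimensional and both $T_i$ are isometric.
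\end{thm}

\begin{proof}[Proof of the upper bound]
By taking an $\ell_\infty$-sum of amalgams, it suffices to obtain $\|S_1y\|\ge\kappa_p^{-1}$ for one given normalized $y\in(X_1)_+$. Let $\mu_1\in B_{X_1^*}^+$ norm $y$, and set $\mu_0=T_1^*\mu_1$ and $r=\|\mu_0\|\le1$. Extend $\mu_0$ to a positive $\mu_2\in X_2^*$ of norm $r$.

Let $L_i$ be the Hausdorff completion of $(X_i,\mu_i(|\cdot|))$. The maps $T_i$ induce lattice isometric embeddings $L_0\to L_i$. By the amalgamation theorem \cite[Theorem 4.4]{AT}, $L_1$ and $L_2$ embed lattice isometrically into a Banach lattice $W$, compatibly on $L_0$. Let $R_i:X_i\to W$ be the resulting maps. Extend $\mu_1$ from $L_1$ to a positive functional $\phi$ of norm one on $W$. Then $R_1^*\phi=\mu_1$ and $R_2^*\phi\le\mu_2$.

Let $Z$ be the lattice generated by $\cS=R_1(B_{X_1}^+)\cup R_2(B_{X_2}^+)$, on the ideal that $\cS$ generates in $W$. It is an amalgam, and it remains to show that $[\phi]\le\kappa_p$.

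Each supremum in the definition of $[\phi]$ has the form $R_1v\vee R_2w$, with $v,w\ge0$ and $\|v\|^p+\|w\|^p\le1$. Split $\phi=\phi_1+\phi_2$ as in \eqref{split}, and put $r_i=\|(R_1T_1)^*\phi_i\|$. Then $r_1+r_2\ge r$, and $r_i\le\|R_j^*\phi_i\|$ for $j=1,2$. By \eqref{lower},
\[
\|R_1^*\phi_1\|^q+\|R_2^*\phi_2\|^q\le(1-r_2^q)+(r^q-r_1^q)\le1+(1-2^{1-q})r^q\le\kappa_p^q.
\]
H\"older's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of optimality]
Fix $0<\delta<1$. Choose an integer $r$ with $2r^{-1/p}\le\delta/2$, put $\theta=2^{-r-1}\delta$, and take integers $L\ge\theta^{-2}\delta^{-1}$ and $m\ge L/\delta$. Let $P$ be the uniform probability on $\Omega=\{-1,1\}^m$, let $A_j=\{x:x_j=1\}$, and let $h=2(1-2^{-q})^{1/q}$. Since $\sum_{i=1}^n(h2^{-i})^q+2^{-nq}=1$, ordering the terms as in the proof of \eqref{telescope} gives
\begin{equation}\label{coins}
\int a_0\vee\bigvee_{j=1}^m a_jh\chi_{A_j}\,dP\le\Big(\sum_{j=0}^ma_j^p\Big)^{1/p}\qquad(a_j\ge0).
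\end{equation}
The same holds for the complements of the $A_j$.

Consider the pairs $(x,B)$, where $x\in\Omega$ and $B\subseteq\{1,\dots,m\}$ has $L$ elements. On the functions of such pairs, let $X_2$ be generated by $\one$ and
\[
w_j(x,B)=h\chi_{A_j}(x)\chi_{\{j\notin B\}}\qquad(1\le j\le m).
\]
Testing on point evaluations gives $\|f\|_\infty\le2\|f\|$. Let $X_0$ be the sublattice of functions that do not depend on $B$, and let $T_2$ be the inclusion. We claim that
\begin{equation}\label{flat}
\int(f-\|f\|)^+\,dP\le2\delta\|f\|\qquad(f\in(X_0)_+).
\end{equation}

Let $D\subseteq\Omega$ have $P(D)\ge\delta$, and put $g=\chi_D/P(D)$. By Parseval's identity, at most $L$ Walsh coefficients of $g$ exceed $\theta$ in modulus. Choose $B$ meeting each of the corresponding non-empty index sets. The conditional expectation of $g$ with respect to at most $r$ coordinates outside $B$ is then bounded by $1+2^r\theta=1+\delta/2$.

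Define $\phi(f)=\int f(x,B)g(x)\,dP(x)$. Suppose $\sum_{j\ge0} a_j^p\le1$. In $a_0\vee\bigvee a_jw_j(\cdot,B)$, the terms with $j\in B$ vanish. Among the other $a_jw_j$, all except those with the $r$ largest coefficients are bounded by $2r^{-1/p}\le\delta/2$. So \eqref{coins} gives $[\phi]\le1+\delta$. Thus the mean of $f\in(X_0)_+$ on any such $D$ is at most $(1+\delta)\|f\|$, and hence $P(f>(1+\delta)\|f\|)<\delta$. Since $f\le2\|f\|$, this proves \eqref{flat}.

On the functions on $\Omega$, let $X_1$ be generated by $B_{X_0}^+$ and the $v_j=h\chi_{\Omega\setminus A_j}$. Let $T_1$ be the formal identity. By \eqref{coins} and \eqref{flat}, these generators satisfy $[P]\le1+2\delta$. Hence $\|\one\|_{X_1}\ge(1+2\delta)^{-1}$.

Pointwise, we have $\frac1m\sum_jv_j\vee w_j\ge h(1-\delta)\one$. Since $v_j$ also belongs to $X_0$, every amalgam satisfies
\begin{equation}\label{average}
h(1-\delta)S_1\one\le\frac1m\sum_{j=1}^mS_1v_j\vee S_2w_j.
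\end{equation}
The right-hand side has norm at most $2^{1/p}$, and $h2^{-1/p}=\kappa_p$. So $S_1$ can be a $C$-lattice embedding only if $C\ge\kappa_p(1-\delta)/(1+2\delta)$.

To make $T_1$ isometric, replace it by $f\mapsto(f,f)\in X_1\oplus_\infty X_0$. We obtain \eqref{average} with $(\one,\one)$ and $(v_j,v_j)$ in place of $\one$ and $v_j$. Since $S_1(0,\one)$ is disjoint from $S_1(\one,0)$, it also holds with $(\one,0)$ and $(v_j,0)$. The same bound follows, and we let $\delta\to0$.
\end{proof}

\section{There is no isometrically universal space}\label{sec:noiso}

\begin{thm}\label{thm:noiso}
No separable $Z\in\cC$ contains a lattice isometric copy of every separable member of $\cC$.
\end{thm}

We will construct lattices $X_\alpha$, indexed by $\alpha\in\T^2=\R^2/\mathbb Z^2$, of which only countably many embed isometrically into a given separable $Z\in\cC$. Combining rigidity with separability is a familiar strategy in operator algebras; see, for example, \cite{Ozawa}. The rigidity used here is the relative property (T) of $SL_2(\mathbb Z)\ltimes\mathbb Z^2$, in the measure-theoretic form of Burger and Shalom \cite{Burger,Shalom}. Its formulation through couplings concentrated near the diagonal appears in \cite{Ioana}. We include a proof of the form we need.

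Let $a(s,t)=(s+t,t)$, $b(s,t)=(s,s+t)$, and $D=(-\frac14,\frac14)^2$.

\begin{lem}\label{lem:rigid}
Let $\ep<1/15$ and let $\tau$ be a non-zero translation of $\T^2$. There is no probability measure $m$ on $\T^2$ such that $m(D)\ge1-\ep$ and $|m(gE)-m(E)|\le\ep$ for all Borel sets $E$ and all $g\in\{a,b,\tau\}$.
\end{lem}

\begin{proof}
Let $H\subseteq\R^2\setminus\{0\}$ be the set of vectors with slope in $[0,\infty)$, and put $E=H\cap D$. The sets $aE$ and $bE$ are disjoint subsets of $H\cap(-\frac12,\frac12)^2$. Hence $2m(E)-2\ep\le m(E)+\ep$, so $m(E)\le3\ep$. The maps $a^{-1},b^{-1}$ give the same bound for the remaining non-zero points of $D$. Thus $m(\{0\})\ge1-7\ep$ and $m(\{\tau(0)\})\ge1-8\ep$, which is impossible.
\end{proof}

\subsection{A family of lattice norms}

Put $\eta=\min\{\frac12,1-2^{1-q}\}$. Fix $\delta>0$ so small that
\[
q':=(1-\delta)q\ge1,\qquad\rho:=(1-\delta)^{q+1}\ge1-10^{-3}\eta.
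\]
Then fix $0<\theta<\frac12$ such that
\begin{equation}\label{theta}
(1-s)^q\le1-q's\quad\text{and}\quad(2s)^q\le s/2\qquad(0\le s\le\theta).
\end{equation}

Let $K=\T^2\times\{+,-,1,2,3,4\}$. We call its six copies of $\T^2$ \emph{sheets}, and let $\lambda$ be the probability that equals $1/6$ of Haar measure on each. Add an isolated point $*$, and put $\mu=\delta_*+\theta\lambda$ on $K\cup\{*\}$. Functions on $K$ are extended by zero unless stated otherwise.

Let $g_1^\alpha,\dots,g_4^\alpha$ be, respectively, the identity, $a$, $b$, and translation by $\alpha$. For $f\in C(\T^2)$ with $|f|\le1$, define $\phi^\alpha_{i,f}\in C(K)$ to be $f$ on sheet $i$, $-f$ on sheet $+$, $-f\circ g_i^\alpha$ on sheet $-$, and zero elsewhere. For every Borel set $A\subseteq\T^2$, these functions have integral zero over each of
\[
C_\alpha^+(A)=A\times\{+,1,2,3,4\},\qquad
C_\alpha^-(A)=(A\times\{-\})\cup\bigcup_{i=1}^4(g_i^\alpha A\times\{i\}).
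\]
Let $F_\alpha$ be the set of all the functions $1-\eta\phi^\alpha_{i,f}$. For Borel $B\subseteq K$, put
\begin{gather*}
\psi(B)=\inf_{v\in F_\alpha}\int_Bv\,d\mu,\\
\Psi(B)=q'\psi(B),\qquad\Psi(B\cup\{*\})=1-q'\psi(K\setminus B).
\end{gather*}
We have $\mu(B)/2\le\psi(B)\le\mu(B)$. As an infimum of measures, $\psi$ is superadditive on disjoint sets, and therefore so is $\Psi$. Let $X_\alpha$ be the completion of $C(K\cup\{*\})$ under
\[
\|x\|_\alpha=\sup_{\mu(B)>0}\Psi(B)^{-1/q}\int_B|x|\,d\mu,
\]
where $B$ ranges over Borel subsets of $K\cup\{*\}$.

\begin{lem}\label{lem:Xalpha}
The lattice $X_\alpha$ is separable, belongs to $\cC$, and has the following properties.
\begin{enumerate}
\item Extend $v\in F_\alpha$ to $\hat v$ by setting $\hat v(*)=1-\int_Kv\,d\mu$. Then $\hat v\ge0$ and $\|\mu\|_{X_\alpha^*}=\|\hat v\|_\alpha=\mu(\hat v)=1$.
\item If $C=C_\alpha^\pm(A)$ and $0\le x\le\chi_C$ is continuous, then $\|x\|_\alpha^q\le\mu(C)^{q-1}/q'$.
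\end{enumerate}
\end{lem}

\begin{proof}
The norm is dominated by a multiple of the supremum norm, uniformly in $\alpha$, so $X_\alpha$ is separable. To prove \eqref{upe}, split $B$ according to whether $x\ge y$, and use H\"older's inequality and superadditivity.

(1) Since $\Psi(K\cup\{*\})=1$, we have $\|\mu\|\le1$. For $B\subseteq K$, \eqref{theta} gives
\begin{gather*}
\int_B\hat v\,d\mu\le2\mu(B)\le\Psi(B)^{1/q},\\
\int_{B\cup\{*\}}\hat v\,d\mu\le1-\psi(K\setminus B)\le\Psi(B\cup\{*\})^{1/q}.
\end{gather*}
So $\|\hat v\|_\alpha\le1$, while $\mu(\hat v)=1$ by definition.

(2) We may assume $\mu(C)>0$. Let $B\subseteq C$ and $t=\mu(B)/\mu(C)$. Each $\phi^\alpha_{i,f}$ is bounded by one and has integral zero on $C$. Hence
\[
\psi(B)\ge(t-\eta\min\{t,1-t\})\mu(C)\ge t^q\mu(C),
\]
where the last step uses the concavity of $t-t^q$. Thus $\mu(B)^q\le\Psi(B)\mu(C)^{q-1}/q'$. The monotonicity of $\Psi$ gives the result.
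\end{proof}

\subsection{The separability argument}

\begin{proof}[Proof of Theorem \ref{thm:noiso}]
Suppose that $Z\in\cC$ is separable and that there are lattice isometric embeddings $J_\alpha:X_\alpha\to Z$ for uncountably many $\alpha$. Bounded sets of operators from $C(K)$ to $Z$ are separable and metrizable in the strong operator topology. So there are $\alpha$ and $\beta_n\ne\alpha$ such that $J_{\beta_n}f\to J_\alpha f$ for every $f\in C(K)$.
\medskip

\emph{Step 1: couplings near the diagonal.} Choose $z^*\in B_{Z^*}^+$ with $J_\alpha^*z^*=\mu$. By Kakutani's theorem, the Hausdorff completion of $(Z,z^*(|\cdot|))$ is a space $L_1(\sigma)$. Lattice homomorphisms from $C(K)$ to $L_1(\sigma)$ are weighted composition operators. Thus, in $L_1(\sigma)$,
\[
J_\alpha f=u\cdot(f\circ\xi),\qquad J_{\beta_n}f=u_n\cdot(f\circ\xi_n)\qquad(f\in C(K)),
\]
where $u,u_n\ge0$ and $\xi,\xi_n$ are measurable $K$-valued maps. Under the probability $P=\theta^{-1}u\sigma$, the map $\xi$ has law $\lambda$. Moreover, $u_n\to u$ in $L_1(\sigma)$ and $\xi_n\to\xi$ in $P$-probability.

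Let $G_n=\{u>0,\ u_n\ge(1-\delta)u\}$, so that $P(G_n)\to1$. The image $\pi_n$ of $P|_{G_n}$ under $(\xi,\xi_n)$ converges weak$^*$ to the copy of $\lambda$ on the diagonal of $K\times K$.
\medskip

\emph{Step 2: the effect of the upper estimate.} Let $C=C_{\beta_n}^\pm(A)$, with $A$ open and non-empty. Let $y^*\in Z^*$ be integration over $G_n\cap\{\xi_n\in C\}$ with respect to $\sigma$. Then $0\le y^*\le z^*$. Since $J_\alpha\chi_{\{*\}}$ vanishes on $G_n$, \eqref{tangent} and Lemma \ref{lem:Xalpha}(1) give
\[
\|y^*\|^q\le q\,y^*(J_\alpha\hat v)=q\theta\int_{K\times C}v(x)\,d\pi_n(x,y)\qquad(v\in F_\alpha).
\]
Now test $y^*$ on $J_{\beta_n}f$, where the non-negative continuous functions $f$ increase to $\chi_C$. By Lemma \ref{lem:Xalpha}(2),
\[
\big((1-\delta)\theta\,\pi_n(K\times C)\big)^q\le\|y^*\|^q(\theta\lambda(C))^{q-1}/q'.
\]
Combining the two estimates and using $t^q\ge qt-(q-1)$, we obtain
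\[
\int_{K\times C}v(x)\,d\pi_n\ge\rho\,\frac{\pi_n(K\times C)^q}{\lambda(C)^{q-1}}\ge\rho\big(q\pi_n(K\times C)-(q-1)\lambda(C)\big).
\]
It follows that, for all $i$ and $f$,
\begin{equation}\label{linear}
\eta\int_{K\times C}\phi^\alpha_{i,f}(x)\,d\pi_n\le(1-\rho q)\pi_n(K\times C)+\rho(q-1)\lambda(C).
\end{equation}
Both sides are signed measures in $A$, so \eqref{linear} extends by regularity to all Borel sets $A$.
\medskip

\emph{Step 3: almost invariance.} For a sheet $s$, let $\pi_n^s$ be the part of $\pi_n$ where both points lie on that sheet, viewed as a measure on $\T^2\times\T^2$. The mass of the pairs lying on different sheets tends to zero.

Sum \eqref{linear} over a finite Borel partition $(A_j)$ of $\T^2$, using an arbitrary $f_j$ on each piece. The sum of the right-hand sides does not depend on these choices, and it tends to $\frac56(1-\rho)$. For the signs $+$ and $-$, the sum of the integrals on the left is, respectively,
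\begin{gather*}
\int\sum_jf_j(x)\chi_{A_j}(y)\,d(\pi_n^i-\pi_n^+)+o(1),\\
\int\sum_jf_j(x)\chi_{g_i^{\beta_n}A_j}(y)\,d\big(\pi_n^i-(g_i^\alpha\times g_i^{\beta_n})_*\pi_n^-\big)+o(1),
\end{gather*}
with errors uniform in all choices. Integrands of either form uniformly approximate every continuous function bounded by one. Hence, for large $n$, we have in total variation
\[
\|\pi_n^i-\pi_n^+\|\le10^{-3},\qquad\|\pi_n^i-(g_i^\alpha\times g_i^{\beta_n})_*\pi_n^-\|\le10^{-3}.
\]
Since $g_1^\alpha$ and $g_1^{\beta_n}$ are the identity, this implies
\[
\|\pi_n^--(g_i^\alpha\times g_i^{\beta_n})_*\pi_n^-\|\le4\cdot10^{-3}\qquad(i=2,3,4).
\]

The mass of $\pi_n^-$ tends to $1/6$. Normalize this measure, and let $m_n$ be its image under $(x,y)\mapsto x-y$. Then $m_n\to\delta_0$ weak$^*$. For large $n$, each of $a$, $b$ and translation by $\alpha-\beta_n\neq0$ moves $m_n$ by at most $0.03$ in total variation. This contradicts Lemma \ref{lem:rigid}.
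\end{proof}

\section{An almost isometrically universal space}\label{sec:almost}

The obstruction of the previous section disappears as soon as some distortion is allowed.

\begin{thm}\label{thm:almost}
There is a separable $U\in\cC$ into which every separable $X\in\cC$ $(1+\ep)$-lattice embeds for every $\ep>0$.
\end{thm}

We glue the members of $\fN$ along a countable tree, in the spirit of Schechtman's construction of universal bases \cite{Sch}. By Theorem \ref{thm:po}, arbitrary gluing can lose a fixed factor. We will only glue norms that share suitable finite data. Functionals will then be extended by coupling the branches independently beyond a randomly chosen level.

\subsection{Regular triples}

Fix $X\in\fN$. For $w\in V_+$, put $c(w)=c_X(w)=\|w\|^p/p$, so that $c(v\vee w)\le c(v)+c(w)$. A \emph{cell of length $n$} is a subset of $\Delta$ obtained by fixing the first $n$ digits. We write $|D|$ for the length of a cell $D$.

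Consider a triple $(\mu,h,m)$, where $\mu$ is a non-zero finite positive measure on $\Delta$, $h>0$ and $m\in\mathbb N$. On $S=\Delta\times\{1,\dots,m\}$, let $\nu$ be the product of $h\mu$ and counting measure. Define
\begin{gather*}
H_w=\{(x,j)\in S:w(x)\ge jh\},\\
\cP=\Big\{f\in L_\infty(\nu)_+:\int_{H_w}f\,d\nu\le c(w)\text{ for all }w\in V_+\Big\}.
\end{gather*}
The sets $H_w$ are clopen, and $H_{v\vee w}=H_v\cup H_w$.

\begin{defn}
The triple is \emph{regular} if $\cP$ contains a positive constant, and the members of $\cP$ that are continuous on $\supp\nu$ are $L_1(\nu)$-dense in $\cP$.
\end{defn}

\begin{lem}\label{lem:regular}
Let $\mu_0\in B_{X^*}^+$, $N\ge0$ and $\ep>0$. There is a regular triple $(\mu,h,m)$ such that:
\begin{enumerate}
\item $h\le\ep$ and $\|\mu\|_{X^*}\le4$, and $h$ and the masses of all cells are rational;
\item $\int(w-mh)^+\,d\mu\le\ep c(w)$ for all $w\in V_+$;
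\item $(\mu_0-\mu)^+(\Delta)<\ep\min_{|D|=N}\mu(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Add to $\mu_0$ an element of $B_{X^*}^+$ that charges every cell of length $N$, and call the sum $\mu_1$. Let $g$ be the density of Theorem \ref{thm:pisier} for $X\to L_1(\mu_1)$, and let $\mu_2=\mu_1|_{\{g\le L\}}$, with $L$ large. For $t>0$, the integral $I=\int_{\{w\ge t\}}w\,d\mu_2$ satisfies $I\le2\gamma_p\|w\|(LI/t)^{1/q}$. Hence
\[
\int_{\{w\ge t\}}w\,d\mu_2\le(2\gamma_p)^p(L/t)^{p-1}\|w\|^p.
\]
Fix a rational $0<h\le\ep$, and take $m$ so large that (2) holds for $2\mu_2$. The case $t=h$ shows that the set $\cP$ of $(\mu_2,h,m)$ contains a positive constant.

Choose an $L_1$-dense sequence in this set. By Lusin's theorem, there is a compact $G\subseteq\Delta$ of nearly full $\mu_2$-measure such that all terms of the sequence are continuous on $G\times\{1,\dots,m\}$. The triple $(\mu_2|_G,h,m)$ is regular, because any member of its set $\cP$, extended by zero, belongs to the set $\cP$ of $\mu_2$.

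Finally, take $\mu=k\mu_2|_G$, where $k:\Delta\to[1,2]$ is continuous and makes all cell masses rational. To obtain $k$, start from $3/2$. At step $n\ge0$, add a function of modulus less than $2^{-n-2}$, constant on cells of length $n$, that makes their masses rational and leaves the masses of shorter cells unchanged. Multiplying the measure by $k$ divides $\cP$ by $k$, so regularity is preserved. Since $(\mu_0-\mu)^+\le\mu_1-\mu_2|_G$, property (3) holds when $L$ and $G$ are large enough.
\end{proof}

\subsection{An averaging lemma}

Fix a regular triple. Let $Q_n$ be the finite-dimensional cube of $[0,1]$-valued elements of $L_1(\nu)$ that depend only on $j$ and the first $n$ digits of $x$. Let $E_n$ be the corresponding conditional expectation.

For a finite positive measure $F$ on $S$, let $E_nF$ equal $F(D\times\{j\})/\nu(D\times\{j\})$ on each non-null set $D\times\{j\}$ with $|D|=n$. By martingale convergence, $E_nF$ tends $\nu$-almost everywhere to the density of the absolutely continuous part of $F$. Put
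\[
B(F)=\sup_{w\in V_+}\big(F(H_w)-c(w)\big),\qquad
\Gamma_n(g)=\sup_{\phi\in Q_n}\Big(\int\phi g\,d\nu-B(\phi\nu)\Big).
\]
The function $B$ is non-negative, increasing and weak$^*$ lower semicontinuous. The definitions give
\begin{equation}\label{Gamma}
\Gamma_N(E_N\chi_{H_w})\le c(w),\qquad\Gamma_N(E_Ng)\le\Gamma_M(g)\quad(N\le M).
\end{equation}

\begin{lem}\label{lem:profile}
Let $N\ge0$ and $\ep>0$.
\begin{enumerate}
\item The function $(t,u)\mapsto\log(\Gamma_N(tu)/t)$ extends continuously to the compact set $[0,1]\times\{u\in Q_N:\|u\|_\infty=1\}$. We call this extension the \emph{profile} of $\Gamma_N$.
\item There is $s_0>0$ with the following property. If $g,g_i\in Q_N$, $g\le\sum_ig_i$ and $\sum_i\Gamma_N(g_i)<s_0$, then $\Gamma_N(g)\le(1+\ep)\sum_i\Gamma_N(g_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
On the cone spanned by $Q_N$, the function $\Gamma_N$ is convex, increasing and $1$-Lipschitz for the $L_1$-norm, and it vanishes at zero. If $a\in(0,1]$ is a constant in $\cP$, then $\Gamma_N(g)\ge a\|g\|_1$.

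As $t\downarrow0$, the quotients $\Gamma_N(tg)/t$ therefore decrease to an increasing sublinear function $\Gamma^0(g)\ge a\|g\|_1$. The common Lipschitz bound makes the convergence uniform on bounded sets. This proves (1), and it shows that $\Gamma^0\le\Gamma_N$ everywhere and $\Gamma_N\le(1+\ep)\Gamma^0$ near zero. Under the hypotheses of (2), we have $\|g\|_1<s_0/a$, so the sublinearity of $\Gamma^0$ gives the conclusion.
\end{proof}

The next lemma is the main step. It says that a conditionally independent union of the sets $H_w$ is almost as well controlled as an ordinary union, provided that the level of conditioning is random.

\begin{lem}\label{lem:average}
Let $N\ge0$ and $\ep>0$. There is a finitely supported probability vector $(\lambda_n)_{n\ge N}$, with rational entries, such that the following holds. If $M\ge\max\supp\lambda$, $g_1,\dots,g_r\in Q_M$ and $G_n=1-\prod_i(1-E_ng_i)$, then
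\begin{equation}\label{additive}
\sum_n\lambda_n\int(1\wedge E_nF)G_n\,d\nu\le B(F)+\sum_i\Gamma_M(g_i)+\ep
\end{equation}
for every positive measure $F$ with $F(S)\le mh+\nu(S)$, and
\begin{equation}\label{multiplicative}
\Gamma_N\Big(E_N\sum_n\lambda_nG_n\Big)\le(1+\ep)\sum_i\Gamma_M(g_i).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: reductions.} Take $s_0$ from Lemma \ref{lem:profile}. If $\sum_i\Gamma_M(g_i)<s_0$, then \eqref{multiplicative} follows from that lemma, \eqref{Gamma}, and $E_NG_n\le\sum_iE_Ng_i$. Otherwise it follows from \eqref{additive}, with $\ep\min\{1,s_0\}$ in place of $\ep$, by taking $F=\phi\nu$ for $\phi\in Q_N$.

As a function of one $g_i$, the left side of \eqref{additive} is a constant plus $\int\phi g_i\,d\nu$, for some $\phi\in Q_M$. Also,
\[
\int\phi g_i\,d\nu-\Gamma_M(g_i)\le\sup_w\Big(\int\phi\,E_M\chi_{H_w}\,d\nu-c(w)\Big).
\]
Replacing the $g_i$ one at a time, we see that it suffices to prove \eqref{additive} for $g_i=E_M\chi_{H_{w_i}}$, with $c(w_i)$ in place of $\Gamma_M(g_i)$. We may assume $\sum_ic(w_i)\le\nu(S)$, since the inequality is otherwise trivial.

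Associate with such a finite family the point $((P_n)_n,c)$ given by
\[
P_n=\prod_i(1-E_n\chi_{H_{w_i}}),\qquad c=\sum_ic(w_i).
\]
Let $\mathcal K$ be the closure of these points in $\prod_nQ_n\times[0,\nu(S)]$. Let $\mathcal M$ be the weak$^*$ compact set of measures $F$ in the statement. The functions
\[
u_n=\int(1\wedge E_nF)(1-P_n)\,d\nu-B(F)-c
\]
are uniformly bounded and upper semicontinuous on the compact space $\mathcal K\times\mathcal M$.

We will show that $\limsup_nu_n\le0$ pointwise. Fatou's lemma then gives $\inf_{n\ge N}\int u_n\,d\pi\le0$ for every probability $\pi$ on $\mathcal K\times\mathcal M$. By the minimax theorem \cite{Fan},
\[
\inf_\lambda\max_\pi\int\sum_n\lambda_nu_n\,d\pi=\max_\pi\inf_\lambda\int\sum_n\lambda_nu_n\,d\pi\le0.
\]
Hence $\sum_n\lambda_nu_n\le\ep/2$ everywhere for some finitely supported $\lambda$. A small perturbation makes $\lambda$ rational and proves the lemma.
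\medskip

\emph{Step 2: a convex semigroup.} Consider the pairs $(P,c)\in L_1(\nu)\times\R$, with $P\le1$, that dominate a convex combination of pairs $(1-\chi_{H_w},c(w))$. Let $\cA$ be their closure. This set is convex, hence weakly closed. By \eqref{upe}, it is stable under the operation $((P,c),(P',c'))\mapsto(PP',c+c')$. Moreover,
\begin{equation}\label{inA}
\int\phi(1-P)\,d\nu\le B(\phi\nu)+c\qquad((P,c)\in\cA,\ 0\le\phi\le1).
\end{equation}

We claim that, for $k\in L_1(\nu)_+$,
\begin{equation}\label{poisson}
\sup_{f\in\cP}\int fk\,d\nu\le c\quad\Longrightarrow\quad(e^{-k},c)\in\cA.
\end{equation}
For $t\ge0$, we have $e^{-t\chi_{H_w}}=1-(1-e^{-t})\chi_{H_w}$, so $(e^{-t\chi_{H_w}},tc(w))\in\cA$. By taking products, it suffices to show that $(k,c)$ lies in the closure of the cone
\[
\Big\{(k',c'):k'\le\sum_it_i\chi_{H_{w_i}},\ c'\ge\sum_it_ic(w_i)\text{ for some }t_i\ge0,\ w_i\in V_+\Big\}.
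\]
If it did not, separation would give $f\in L_\infty(\nu)_+$ and $a\ge0$ such that $\int_{H_w}f\,d\nu\le ac(w)$ for all $w$, while $\int fk\,d\nu>ac$. Since $H_w=S$ for some $w$, we would have $a>0$. Then $f/a\in\cP$ contradicts the hypothesis.
\medskip

\emph{Step 3: the pointwise limit.} Let $((P_n)_n,c)\in\mathcal K$ be the limit of points associated with families $(w_i^l)_i$. Arrange each family by decreasing cost, and pad it with zeros. After passing to a subsequence in $l$, we have, for all $i$ and $r$,
\[
c(w_i^l)\to c_i,\qquad\chi_{H_{w_i^l}}\to f_i\ \text{weakly in }L_2(\nu),\qquad\sum_{i>r}\chi_{H_{w_i^l}}\nu\to\tau_r\ \text{weak}^*.
\]
The measures here have bounded mass because $\cP$ contains a positive constant. For the same reason, $\sum_i\|f_i\|_1<\infty$. Each $(1-f_i,c_i)$ belongs to $\cA$.

The measures $\tau_r$ decrease to a measure $\tau$ supported on $\supp\nu$. Let $k$ be the density of its absolutely continuous part, and put $c_0=c-\sum_{i\ge1}c_i$. If $f\in\cP$ is continuous on $\supp\nu$, then $\int f\,d\tau_r\le c-\sum_{1\le i\le r}c_i$, and so $\int fk\,d\nu\le c_0$. By regularity and Fatou's lemma, this holds for every $f\in\cP$. Now \eqref{poisson} and the semigroup property give
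\[
(P,c)\in\cA,\qquad\text{where }P=e^{-k}\prod_i(1-f_i).
\]

For fixed $n$, the bound $c(w_i^l)\le\nu(S)/i$ gives $\|E_n\chi_{H_{w_i^l}}\|_\infty\le C_n/i$, with $C_n$ independent of $i$ and $l$. Apply the inequality
\[
\Big|\prod_i(1-t_i)-e^{-\sum_it_i}\Big|\le\sum_it_i^2\qquad(0\le t_i\le1)
\]
to the factors with $i>r$. Letting $l\to\infty$ and then $r\to\infty$, we find
\[
P_n=e^{-E_n\tau}\prod_i(1-E_nf_i).
\]
Since $E_n\tau\to k$ almost everywhere and $\sum_i\|E_nf_i-f_i\|_1\to0$, it follows that $P_n\to P$ in $L_1(\nu)$. Finally, $1\wedge E_nF$ converges almost everywhere to a function $\phi$ with $\phi\nu\le F$. By \eqref{inA}, $\lim_nu_n\le B(\phi\nu)-B(F)\le0$.
\end{proof}

\subsection{A tree of norms}

Fix $0<\ep<1/4$ and numbers $\ep_l>0$ with $\sum_{l\ge1}\ep_l\le\ep$. Put $A_l=\prod_{j\ge l}(1+\ep_j)^2$, so that $A_1\le e^{2\ep}<2$. For each $X\in\fN$, we construct integers $0=N_0<N_1<\cdots$ and a list of regular triples, finite at each stage.

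At stage $l\ge1$, apply Lemma \ref{lem:regular} to each $\mu_0\in B_{X^*}^+$, and then apply Lemma \ref{lem:average} to the resulting triple $(\mu,h,m)$. In both lemmas, use the parameters $N_{l-1}$ and $\ep_l$. The condition
\begin{equation}\label{cover}
\sum_{|D'|=n}(\mu'(D')-\mu(D'))^+<\ep_l\min_{|D|=N_{l-1}}\mu(D)\qquad(n\in\supp\lambda)
\end{equation}
defines a weak$^*$ open set of measures $\mu'$ that contains $\mu_0$. Finitely many of these sets cover $B_{X^*}^+$. Append the corresponding triples to the list, with their vectors $\lambda$. For every older triple, choose a stage-$l$ vector $\lambda$ by Lemma \ref{lem:average}, with the same parameters. Take $N_l>N_{l-1}$ above the supports of all these vectors.

The \emph{$l$-th label} of $X$ records:
\begin{itemize}
\item the integer $N_l$ and the current length of the list;
\item for each triple, the numbers $h,m$, its stage-$l$ vector $\lambda$, and the masses of the cells of length $N_l$;
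\item for each triple, a set containing the profile of $\Gamma_{N_l}$, chosen from a fixed countable cover of the relevant space of continuous functions by sets of diameter at most $\log(1+\ep_l)$;
\item the integers $\lfloor l\|v_j\|\rfloor$ for $j\le l$, where $(v_j)$ is a fixed enumeration of the rational-valued elements of $V$.
\end{itemize}
There are countably many possible labels, and the whole sequence of labels determines $X$.

A \emph{node of level $l$} is a non-empty class consisting of all norms with the same first $l$ labels. Its \emph{children} are the nodes of level $l+1$ that it contains. Within a node of level $l$, triples in the same position of the list have the same cube $Q_{N_l}$ and the same conditional expectations on it. Their functions $\Gamma_{N_l}$ differ there by a factor of at most $1+\ep_l$.
\medskip

Fix a node $s$ of level $k$ and a position of the list that was filled at stage $k$. For $Y\in s$, let $(\mu_Y,h,m)$ be the triple in this position. We define a coupling $\Pi_s$ of the measures $\mu_Y$, which all have the same total mass.

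For each node $t$ equal to or descending from $s$, independently draw an integer $n_t$ according to the vector $\lambda^t$ in its last label. If $t$ has level $l$, then $N_{l-1}\le n_t\le N_l$. Choose a cell $\sigma_s$ of length $n_s$ with weights given by $\mu_Y$, $Y\in s$. Once $\sigma_t$ is known, independently for each child $t'$, choose a cell $\sigma_{t'}\subseteq\sigma_t$ of length $n_{t'}$ according to $\mu_Y(\cdot\mid\sigma_t)$, $Y\in t'$. The labels make these rules independent of the choice of $Y$. The cells along the branch of $Y$ shrink to a point $x_Y$, whose distribution is $\mu_Y$.

\begin{lem}\label{lem:tree}
Let $Y_1,\dots,Y_r\in s$ be distinct and let $w_i\in V_+$. Put $f=\max_iw_i(x_{Y_i})$, $c=\sum_ic_{Y_i}(w_i)$, and
\[
G_n(D,j)=\Pi_s(f\ge jh\mid n_s=n,\ \sigma_s=D).
\]
For every $X\in s$, with $\nu$ and $B$ computed from the triple of $X$,
\begin{equation}\label{treebound}
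\sum_n\lambda_n^s\int(1\wedge E_nF)G_n\,d\nu\le B(F)+A_1c+\ep_k
\end{equation}
for all $F$ as in Lemma \ref{lem:average}. Moreover, with $K_0=4^q+5$,
\begin{equation}\label{treetail}
\int(f-mh)^+\,d\Pi_s\le\ep_kc,\qquad\int f\,d\Pi_s\le K_0(1+c).
\end{equation}
\end{lem}

\begin{proof}
For a node $t\subseteq s$ of level $l\ge k$, define $f_t$, $c_t$ and $G_n^t$ in the same way, using only the $Y_i\in t$ and conditioning on $n_t,\sigma_t$. Define $g_t\in Q_{N_{l-1}}$ by
\[
g_t(D,j)=\Pi_s(f_t\ge jh\mid\sigma_t\subseteq D)\qquad(|D|=N_{l-1}).
\]
The subtrees of the children $t'$ of $t$ are conditionally independent. Each depends on the earlier choices only through the cell of length $N_l$ that contains $\sigma_{t'}$. Hence
\[
G_n^t=1-\prod_{t'}(1-E_ng_{t'}),\qquad g_t=E_{N_{l-1}}\sum_n\lambda_n^tG_n^t.
\]

We claim that $\Gamma^Y_{N_{l-1}}(g_t)\le A_lc_t$ for at least one $Y\in t$, where the superscript indicates whose triple is used. If $t$ contains at most one $Y_i$, this follows from \eqref{Gamma}. That covers all nodes of sufficiently large level. If the claim holds for the children of $t$, comparison of profiles gives
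\begin{equation}\label{children}
\sum_{t'}\Gamma^Y_{N_l}(g_{t'})\le(1+\ep_l)A_{l+1}c_t\qquad\text{for every }Y\in t.
\end{equation}
Then \eqref{multiplicative} gives the claim for $t$. By downward induction, \eqref{children} holds for $t=s$, and \eqref{additive} yields \eqref{treebound}.

The first inequality in \eqref{treetail} follows by summing Lemma \ref{lem:regular}(2) over $i$. For the second, take $F=\nu$ in \eqref{treebound}, and note that $B(\nu)\le\sup_w(4\|w\|-\|w\|^p/p)\le4^q$. Integrating
\[
f\le h+h\,\#\{j\le m:f\ge jh\}+(f-mh)^+
\]
gives $\int f\,d\Pi_s\le4\ep_k+4^q+A_1c+\ep_k+\ep_kc\le K_0(1+c)$.
\end{proof}

\subsection{The universal lattice}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
Fix $\ep$ as above and a node $s_1$ of level one. Let $\Omega\subseteq\Delta^{s_1}$ consist of the families $(x_Y)$ such that $x_Y$ and $x_{Y'}$ share their first $N_{l-1}$ digits whenever $Y,Y'$ lie in the same node of level $l$. For $w\in V$, let $J_Yw$ be the function $w(x_Y)$ on $\Omega$, and let $W$ be the vector lattice generated by these functions.

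Let $U_{\ep,s_1}\in\cC$ be the lattice generated by
\[
\cS=\{J_Yw:Y\in s_1,\ w\in V_+,\ \|w\|_Y\le1\}\subseteq W_+.
\]
Each $J_Y$ extends to a contractive lattice homomorphism from $Y$ into $U_{\ep,s_1}$. There are only countably many functions $J_Y\chi_D$ with $D$ a cell, so $U_{\ep,s_1}$ is separable.

Fix $X\in s_1$ and $0\neq\mu\in B_{X^*}^+$. We will construct a positive functional $\Pi$ on $W$ with $\Pi\circ J_X=\mu$ and
\begin{equation}\label{goal}
[\Pi]\le C_\ep:=e^{2\ep}+2(K_0+3)\ep.
\end{equation}
This makes $J_X$ a $C_\ep$-lattice embedding. By Lemma \ref{lem:cantor}, we can then take $U$ to be the $c_0$-sum of the spaces $U_{\ep,s_1}$, over all nodes $s_1$ of level one and a sequence of values $\ep\to0$.
\medskip

\emph{Construction of $\Pi$.} Let $s_k$ be the node of level $k$ that contains $X$. For each $k$, choose a triple $(\mu_k,h_k,m_k)$, appended to the list of $X$ at stage $k$, for which the measure $\mu'=\mu$ lies in the open set defined by \eqref{cover}. Let $\lambda^k$ be its stage-$k$ vector, and let $\Pi_k$ be the associated coupling on $s_k$.

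Give $x_X$ the distribution $\mu$. Conditionally on $x_X$, carry out the following independently for each $k$. Draw $n$ according to $\lambda^k$, and let $D'\subseteq D$ be the cells of lengths $n$ and $N_{k-1}$ that contain $x_X$.
\begin{itemize}
\item With probability $\min\{1,\mu_k(D')/\mu(D')\}$, draw a configuration from $\Pi_k$ conditioned on $n_{s_k}=n$ and $\sigma_{s_k}=D'$. Call this a \emph{success}.
\item Otherwise, draw a configuration from $\Pi_k$ conditioned on $\sigma_{s_k}\subseteq D$.
\end{itemize}
In either case, keep the points $x_Y$ with $Y\in s_k\setminus s_{k+1}$. They share their first $N_{k-1}$ digits with $x_X$. Since $\bigcap_ks_k=\{X\}$, we obtain a random element of $\Omega$. Let $\Pi$ denote the underlying measure, which has mass $\mu(\Delta)\le1$, and also the functional it induces on $W$.

On success, the distribution of the $k$-th configuration is dominated by $\Pi_k$. On failure, \eqref{cover} shows that it is dominated by $\ep_k\Pi_k$.
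\medskip

\emph{Proof of \eqref{goal}.} Take finitely many $Y_i\in s_1$ and $w_i\in V_+$ with $c:=\sum_ic_{Y_i}(w_i)\le1/p$. By \eqref{upe}, we may assume that the $Y_i$ are distinct, and we may include $Y_0=X$. Let $f_k$ be the maximum of the $w_i(x_{Y_i})$ with $Y_i\in s_k\setminus s_{k+1}$, and let $c_k$ be the sum of their costs. For a bounded random variable $v\ge0$, put
\[
\Phi(v)=\sup_{w\in V_+}\Big(\int v\vee w(x_X)\,d\Pi-c_X(w)\Big).
\]
Young's inequality and \eqref{upe} give
\begin{equation}\label{Phi}
\int v\,d\Pi\le\Phi(v),\qquad\Phi(0)\le\frac1q,\qquad\Phi(v\vee w(x_X))\le\Phi(v)+c_X(w).
\end{equation}

Suppose that $v$ depends only on $x_X$ and on the draws with indices less than $k$. We use the triple $(\mu_k,h,m)=(\mu_k,h_k,m_k)$ and define a measure $F$ on $S$ by
\[
F(E\times\{j\})=h\,\Pi\big(x_X\in E,\ v\le(j-1)h\big).
\]
Then $F(S)\le mh$ and $F(H_w)\le\int(w(x_X)-v)^+\,d\Pi$. Hence
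\[
\int v\,d\Pi+B(F)\le\Phi(v).
\]

By \eqref{treetail}, the integral of $(f_k-v)^+$ over the failure event is at most $\ep_kK_0(1+c_k)$. On success, we use
\[
(f_k-v)^+\le2h+(f_k-mh)^++h\,\#\{j\le m:v\le(j-1)h,\ f_k\ge jh\}.
\]
The first two terms contribute at most $2\ep_k+\ep_kc_k$. By conditional independence, the third contributes
\[
\sum_n\lambda_n^k\sum_{|D'|=n}\sum_{j=1}^m\min\Big\{1,\frac{\mu_k(D')}{\mu(D')}\Big\}F(D'\times\{j\})\,G_n(D',j),
\]
where null cells are omitted and $G_n$ is as in Lemma \ref{lem:tree}. Since $F(D'\times\{j\})\le h\mu(D')$, this sum is at most the left side of \eqref{treebound}. Altogether,
\[
\int v\vee f_k\,d\Pi\le\Phi(v)+A_1c_k+(K_0+3)\ep_k(1+c_k).
\]
Apply this with $v\vee w(x_X)$ in place of $v$, use \eqref{Phi}, and take the supremum over $w$. We obtain
\[
\Phi(v\vee f_k)\le\Phi(v)+A_1c_k+2(K_0+3)\ep_k.
\]
Starting from $v=w_0(x_X)$ and adding the finitely many non-zero $f_k$ in order, we conclude that
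\[
\Pi\Big(\bigvee_iJ_{Y_i}w_i\Big)\le\frac1q+A_1c+2(K_0+3)\ep\le C_\ep.
\]
This proves \eqref{goal} and the theorem.
\end{proof}

\end{document}
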